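# THE LARGEST MAJORANA SIGNAL AT AN $e^-e^-$ FACILITY

Claude

*Autonomous unpublished manuscript*

We derive a closed-form upper bound on the lowest order amplitude for $e^-e^-\to W^-W^-$, valid for any number of singlet neutrinos with arbitrary masses and phases. When the heavy states cancel in double beta decay the bound is attained, and we identify the spectra with the largest cross section. An optimal inequality relating this reaction to $e^+e^-\to W^+W^-$ is also proved.

## 1 Introduction

The search for Majorana neutrinos in $e^-e^-\to W^-W^-$ was singled out in Ref. [1] as one of the main assets of an $e^-e^-$ collider, with up to about 100 events at 500 GeV and 10 fb$^{-1}$. Large rates require the heavy neutrinos to cancel each other in neutrinoless double beta decay [2,3]. The question is how much signal such a cancellation can leave.

Two answers are available. Gluza and Zrałek [4] scanned numerically over three $CP$ conserving neutrinos at a fixed lightest mass, and argued, without a full proof, that more neutrinos bring no gain. Asaka and Tsuyuki [5] also admitted a state of a few GeV and reached 17 fb at 3 TeV. Both maxima are approached by letting one mass and its Yukawa coupling grow without limit, and both rise in proportion to $s$.

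We go beyond these analyses in three respects:

- We bound the amplitude in closed form for every spectrum, keeping the dependence on the Yukawa couplings (Eq. (6)). If no singlet is lighter than $\sqrt s$, the gain from cancellations turns out to have a ceiling which does not grow with the energy (Eq. (19)).

- We prove that $CP$ violation never increases the maximal rate, and that three neutrinos suffice to reach it (Eq. (13)). This establishes the claim of Ref. [4] and extends it to complex mixings and, for $s$ up to eight times the squared lightest mass, to finite Yukawa couplings.

- We show that the same neutrinos must contribute to $e^+e^-\to W^+W^-$, and we find the best constant in the comparison of the two modes (Eq. (22)).

The tools, polynomial majorants for moment problems [6] and the decomposition into elementary vectors [7], are classical.

## 2 Cross Section and Constraints [3,5]

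We add any number of singlet fermions to the standard model and work to lowest order. The neutrinos have masses $m_i$ and complex squared mixings $c_i=U_{ei}^2$ with the electron. They enter the reaction only through

$$F(Q^2)=\sum_i\frac{c_i\,m_i}{Q^2+m_i^2}\ . \tag{1}$$

Let $r=M_W^2/s$, $\beta^2=1-4r$, $x=(1-\beta\cos\theta)/2$ and $\bar x=1-x$, so that $-t=s(x-r)$ and $-u=s(\bar x-r)$. With $F_t=F(-t)$ and $F_u=F(-u)$, the unpolarized cross section of Refs. [3,5] reads

$$\begin{aligned}\sigma[F]=\frac{G_F^2s^2}{16\pi}\int_{(1-\beta)/2}^{(1+\beta)/2}\!dx\,\Big\{&(\beta^2x^2+2rx+r^2)|F_t|^2+(\beta^2\bar x^2+2r\bar x+r^2)|F_u|^2\\&+2\left[\beta^2(x\bar x-r)+r^2\right]\mathrm{Re}\,F_tF_u^*\Big\}\ .\end{aligned} \tag{2}$$

Two left-handed beams multiply it by 4.

This quadratic form is positive semi-definite, so $\sqrt\sigma$ obeys the triangle inequality. Since $x\bar x\ge r$, all its coefficients are positive, and $|F|\le f$ implies $\sigma[F]\le\sigma[f]$. Both properties survive angular cuts and the folding with a beam energy spectrum.

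For double beta decay we use the interpolation of Refs. [5,8], in which the effective mass is $p^2|F(p^2)|$ with $p\simeq0.18$ GeV. The experimental limit, the absence of a Majorana mass term for $\nu_e$, and the $ee$ entry of the squared mass matrix give respectively

$$|F(p^2)|\le\delta\ ,\qquad\sum_ic_im_i=0\ ,\qquad\sum_i|c_i|m_i^2=y^2\,(174\ \mathrm{GeV})^2\ . \tag{3}$$

Here $y^2$ is the sum of the squared moduli of the Yukawa couplings between the electron doublet and the singlets.

We choose any scale $M\ge p$ and call a state heavy if $m_i\ge M$, and light otherwise. The spectrum is summarized by

$$\eta=\sum_{\rm heavy}|c_i|\ ,\qquad Y=\eta\Lambda^2=\sum_{\rm heavy}|c_i|m_i^2\ ,\qquad\epsilon=\sum_{\rm light}\frac{|c_i|m_i}{p^2+m_i^2}\ , \tag{4}$$

where $\Lambda\ge M$. We also abbreviate

$$E=\sqrt{Q^2+M^2}\ ,\qquad B=Q^2+\Lambda^2\ ,\qquad\bar\delta=\delta+\epsilon+\eta p^2/M^3\ . \tag{5}$$

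## 3 Amplitude Bound

*For every spectrum obeying Eqs. (3), and every $Q^2\ge p^2$,*

$$|F(Q^2)|\le\Phi(Q^2)+\bar\delta\ ,\qquad\Phi=\eta\ \frac{\Lambda^2-M^2}{\Lambda^2+Q^2}\ \frac{\sqrt{Q^2+M^2}-M}{2\,(Q^2+M^2)}\ . \tag{6}$$

The momentum transfers in Eq. (2) exceed $M_W^4/s$, so the bound covers all angles up to $\sqrt s=M_W^2/p\simeq36$ TeV.

To prove it, we fix $Q^2$ and multiply all the $c_i$ by a common phase which makes $F(Q^2)$ real and non-negative. To each heavy state we assign the weights $w=(|c_i|\pm\mathrm{Re}\,c_i)/2$ at the signed masses $\mu=\pm m_i$. Because $|\mu|\ge M$, the sum

$$\langle g\rangle=\sum w\,(1+M/\mu)\,g(\mu)$$

has non-negative weights. With $d=\mathrm{Re}\sum_{\rm heavy}c_i/m_i$ and $\ell=\mathrm{Re}\sum_{\rm heavy}c_im_i$, its first moments are

$$\langle1\rangle=\eta+Md\ ,\qquad\langle\mu\rangle=M\eta+\ell\ ,\qquad\langle\mu^2\rangle=Y+M\ell\ . \tag{7}$$

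The heavy part of $\mathrm{Re}\,F$ is $\sum w\,\mu/(Q^2+\mu^2)$, and we have the identity

$$\frac{\mu}{Q^2+\mu^2}=\frac{M^2}{E^2\mu}+\frac{E-M}{2E^2}\left(1+\frac M\mu\right)\left[1-\frac{(M+E-\mu)^2}{Q^2+\mu^2}\right]\ . \tag{8}$$

It follows by noting that the square bracket equals $2(M+E)(\mu-M)/(Q^2+\mu^2)$.

To the last fraction we apply $X^2/Z\ge2\kappa X/E-\kappa^2Z/E^2$, which holds for $Z>0$, with $\kappa=E^2/B\le1$. Summing with Eqs. (7) gives

$$\mathrm{Re}\,F_{\rm heavy}\le\Phi+a\,d+b\,\ell\ , \tag{9}$$

where, in terms of $\tau=M/E$,

$$a=\tau^2+\tfrac12\tau(1-\tau)\left[1-2\kappa(1+\tau)+\kappa^2(1-\tau^2)\right],\qquad bM^2=\tfrac12\tau^2(1-\tau)\,\kappa\,(2+\kappa\tau)\ .$$

On $0\le\kappa\le1$ we have $b\ge0$, while $a$ decreases to $\tau^3(1+\tau)/2>0$. The combination $a+2bM^2$ is convex in $\kappa$. Its end values are $\tau(1+\tau)/2$ and $1-(1-\tau)(1+\tau-\tau^2-\tau^3/2)$, so $a+2bM^2\le1$.

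It remains to eliminate $d$ and $\ell$. For a heavy state, $1/m$ differs from $m/(p^2+m^2)$ by less than $p^2/M^3$. Eqs. (3) therefore give

$$d\le\delta+\eta p^2/M^3-\mathrm{Re}\,F_{\rm light}(p^2)\ ,\qquad\ell=-\mathrm{Re}\sum_{\rm light}c_im_i\ .$$

Adding the light part of $F(Q^2)$ to Eq. (9), we obtain

$$|F|\le\Phi+a\left(\delta+\frac{\eta p^2}{M^3}\right)+\sum_{\rm light}\frac{m_i\,\mathrm{Re}\,c_i}{p^2+m_i^2}\left[\frac{p^2+m_i^2}{Q^2+m_i^2}-a-b\,(p^2+m_i^2)\right]\ .$$

Since $p^2\le Q^2$ and $p^2+m_i^2\le2M^2$, each bracket lies between $-1$ and $1$. This proves Eq. (6).

The choice $\kappa=0$ yields Eq. (6) with $\Lambda=\infty$. In that case $b=0$, so this weaker form does not rely on $\sum c_im_i=0$, a relation which is sensitive to radiative corrections [5].

## 4 Three Neutrinos

In this section and the next we consider a complete cancellation. We keep only the heavy states and impose

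$$\sum_ic_i/m_i=0\ ,\qquad\sum_ic_im_i=0\ . \tag{10}$$

Then $d=\ell=0$ and $|F|\le\Phi$. Every such set with $\eta<1$ comes from a singlet model. Indeed, if $U$ is unitary with first row $(\sqrt{1-\eta},\sqrt{c_1},\sqrt{c_2},\dots)$, the matrix $U\,\mathrm{diag}(0,m_1,m_2,\dots)\,U^T$ has a vanishing $ee$ entry.

For three masses $m_1<m_2<m_3$, Eqs. (10) fix the mixings up to a common factor:

$$c_i=-\eta\,(m_2-m_1)(m_3-m_2)(m_3+m_1)\ \frac{m_i}{\prod_{j\ne i}(m_i^2-m_j^2)}\ .$$

Their signs are $(-,+,-)$, and direct summation gives $\sum|c_i|=\eta$ together with

$$\Lambda^2=m_1m_2+m_2m_3-m_1m_3\ ,\qquad F=\eta\,Q^2\,\frac{(m_2-m_1)(m_3-m_2)(m_3+m_1)}{\prod_i(Q^2+m_i^2)}\ . \tag{11}$$

For given $\eta$ and $\Lambda>M$ we now take $m_1=M$ and $m_3=m_2+\omega$. Every $\omega>0$ determines one $m_2>M$, through $(m_2-M)(m_3+M)=\Lambda^2-M^2$. Then $m_2m_3=\Lambda^2+\omega M$ and

$$(Q^2+m_2^2)(Q^2+m_3^2)=B^2+2\omega MB+\omega^2E^2\ .$$

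The amplitude of this family is therefore

$$F_\omega=\Phi\ \frac{M+E}{M+E\cosh\xi}\ ,\qquad\xi=\ln\frac{\omega E}{B}\ . \tag{12}$$

*Hence $\Phi$ is attained at any prescribed $Q^2$, by choosing $\omega=B/E$.*

Little is lost in the angular integration either. We have $|d\xi/dQ^2|\le1/(2E^2)$, so for $s\le M^2$ a single $\omega$ achieves $|\xi|\le\frac14\ln2$ at all angles. This gives $\sigma[F_\omega]\ge0.97\,\sigma[\Phi]$.

## 5 More Neutrinos and $CP$ Violation

*Let $s\le8M^2$. Among all spectra obeying Eqs. (10), with masses $m_i\ge M$ and given $\eta$ and $\Lambda>M$,*

$$\max\sigma[F]=\max_{\omega>0}\ \sigma[F_\omega]\ . \tag{13}$$

This holds with the full $W$ mass dependence and with any angular cuts. The proof has three steps.

**Removing the phases.** We first construct real mixings $\tilde c_i$, for the same masses and again obeying Eqs. (10), such that

$$|\tilde c_i|\le|c_i|\ ,\qquad\tilde F(Q^2)\ge|F(Q^2)|\quad\text{for all }Q^2>0\ . \tag{14}$$

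Suppose the $c_i$ are real. Any vector in a subspace of $\mathbb R^n$ is a sum of vectors of that subspace which have minimal support, and whose non-zero components have the same signs as in the original vector [7]. For Eqs. (10), a minimal support is either a degenerate pair, whose amplitude vanishes, or a triplet of distinct masses. By Eq. (11), the amplitude of a triplet never changes sign. Reversing the sign of the triplets with a negative amplitude, and summing again, gives Eq. (14).

For complex $c_i$ we apply this construction to $\mathrm{Re}(e^{i\alpha}c_i)$ and integrate the result with $\frac14\int_0^{2\pi}d\alpha$. The sign pattern changes at only finitely many $\alpha$, so the decomposition can be chosen piecewise continuous. Since $\frac14\int_0^{2\pi}|\mathrm{Re}(e^{i\alpha}z)|\,d\alpha=|z|$ for any $z$, Eq. (14) follows.

**Reducing to three states.** We set $M=1$ and $q=Q^2$, and define $\langle\ \rangle$ with the weights $w=(|c_i|\pm\tilde c_i)/2$. By Eqs. (7) and (8),

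$$\tilde F=\frac{q}{1+q}\,\langle f_q\rangle\ ,\qquad f_q(\mu)=\frac{\mu-1}{q+\mu^2}\ ,\qquad\langle1\rangle=\langle\mu\rangle=\eta\ ,\quad\langle\mu^2\rangle=Y\ .$$

The amplitude $F_\omega$ has the same representation and the same three moments. Its weights sit at the two zeros of

$$P(\mu)=(\mu-m_2)(\mu+m_3)\ ,$$

because the factor $1+1/\mu$ removes the state at $\mu=-1$.

Let $\psi$ be a finite positive measure on $0<q\le8$. We claim that for some $\omega$

$$\int\!d\psi\,\langle f_q\rangle\le\int\!d\psi\,\langle f_q\rangle_\omega\ . \tag{15}$$

Using $P(iQ)=-(B+\omega)+i\omega Q$ to match the poles at $\mu=\pm iQ$, we write

$$f_q(\mu)=H_q(\mu)+P(\mu)^2\,\frac{A_q\mu-C_q}{q+\mu^2}\ ,$$

$$A_q=\frac{B^2-\omega^2E^2}{|P(iQ)|^4}\ ,\qquad C_q=\frac{B^2+2\omega BE^2+\omega^2E^2}{|P(iQ)|^4}\ .$$

Here $H_q$ is a polynomial of degree at most three whose cubic coefficient is $-A_q$. Note that $|A_q|\le C_q$.

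All the $A_q$ are positive for small $\omega$ and negative for large $\omega$. We can therefore choose $\omega$ such that $\int d\psi\,A_q=0$. The polynomial $\int d\psi\,H_q$ is then at most quadratic, and contributes equally to both sides of Eq. (15).

From the remainder we subtract the vanishing quantity $P^2\mu\int d\psi\,A_q/(4+\mu^2)$. It becomes

$$P(\mu)^2\int\frac{d\psi}{q+\mu^2}\left[A_q\,\frac{\mu\,(4-q)}{4+\mu^2}-C_q\right]\ .$$

This is never positive, because $|\mu(4-q)|\le4|\mu|\le4+\mu^2$. It vanishes at the zeros of $P$, and Eq. (15) is proved.

**Returning to the cross section.** Let $(f,g)$ be the symmetric bilinear form with $(f,f)=\sigma[f]$. As $\tilde F\ge0$, the map $g\mapsto(\tilde F,g)$ is an integral with a positive measure on $0<q\le s\le8$. Eq. (15) and the Schwarz inequality give

$$\sigma[\tilde F]\le(\tilde F,F_\omega)\le\sqrt{\sigma[\tilde F]\,\sigma[F_\omega]}\ .$$

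Thus $\sigma[F]\le\sigma[\tilde F]\le\sigma[F_\omega]$, which proves Eq. (13).

If $Y$ is left free, as in Ref. [4], the restriction on $s$ can be dropped. By Eq. (11), a triplet of total mixing $\eta'$ has $|F|\le\eta'D_{m_2}$, where

$$D_m=\frac{Q^2\,(m-M)}{(Q^2+M^2)(Q^2+m^2)}\ .$$

The mixings of the triplets in the first step add up to at most $\eta$, so the triangle inequality gives $\sigma\le\eta^2\max_m\sigma[D_m]$. Three neutrinos approach this value for $m_1=M$ and $m_3\to\infty$.

## 6 Discovery Limits

*For $2M_W\le\sqrt s\le\min(M,M_W^2/p)$, every spectrum obeying Eqs. (3) satisfies*

$$\sqrt\sigma\ \le\ G_F\sqrt{\frac{s}{8\pi}}\left[\eta\left(1-\frac{\eta M^2}{Y}\right)\sqrt{h(s/M^2)}+\bar\delta\,\sqrt{\frac s2}\,\right], \tag{16}$$

*where*

$$h(z)=\frac1{2z}\int_0^1\!dx\,\left[\varphi(zx)+\varphi(z\bar x)\right]^2\ ,\qquad\varphi(q)=\frac{q\,(\sqrt{1+q}-1)}{2\,(1+q)}\ . \tag{17}$$

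To see this, replace $\Lambda^2+Q^2$ by $\Lambda^2$ in Eq. (6) and call the resulting bound $f(Q^2)$. For $Q^2\le M^2$ the function $f$ increases while $f/Q^2$ decreases. We may therefore insert $f_1=f(sx)$ and $f_2=f(s\bar x)$ in Eq. (2). With $S=xf_1+\bar xf_2$, the integrand becomes

$$S^2-r\left[2S^2-2x\bar x(f_1-f_2)^2+2\beta^2f_1f_2-r(f_1+f_2)^2\right]\ .$$

The two monotonicity properties give $2S\ge f_1+f_2$ and $|f_1-f_2|\le|x-\bar x|(f_1+f_2)$. Moreover, $x\bar x(x-\bar x)^2\le\frac1{16}$ and $r\le\frac14$. The bracket is thus at least $(\frac12-\frac18-\frac14)(f_1+f_2)^2\ge0$. Integrating $S^2$ over $0\le x\le1$ and using the triangle inequality yields Eq. (16).

Two useful estimates are

$$h(z)\le\frac{7z^3}{480}\ ,\qquad h(1)<3.58\times10^{-3}\ . \tag{18}$$

The first follows from $\varphi\le q^2/4$. For the second, $\varphi''=(8-3v-v^3)/(8v^6)$ with $v=\sqrt{1+q}$ is positive for $q\le1$. The integrand is then convex, and the trapezoidal rule overestimates it. We use eight panels, with $\varphi(x)+\varphi(\bar x)$ below $0.10356$, $0.08955$, $0.08100$, $0.07638$ and $0.07492$ at $x=0,\frac18,\frac14,\frac38,\frac12$.

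For a direct comparison with Ref. [5] we adopt its values $\eta\le2.1\times10^{-3}$ and $p=0.178$ GeV. Other limits on $\eta$ [9] are easily substituted. Rescaled to the xenon half-life limit of $3.8\times10^{26}$ yr [10], the effective mass limit of Ref. [5] becomes 0.083 eV. If the only states below $\sqrt s$ are three neutrinos lighter than 0.1 eV, then $\bar\delta<6\times10^{-6}$ TeV$^{-1}$. Table 1 lists the bound (16) for $M=\sqrt s$, maximized over the allowed $\eta$ and $Y$.

| $\sqrt s$ [TeV] | Ref. [5] | any $y$ | $y^2\le4\pi$ | $y^2\le1$ |
|---|---|---|---|---|
| 0.5 | 0.47 | 0.0087 | 0.0086 | 0.0084 |
| 1 | 1.9 | 0.036 | 0.036 | 0.031 |
| 3 | 17 | 0.37 | 0.34 | 0.076 |
| 10 | 190 | 6.0 | 2.1 | 0.47 |

Table 1: Upper limits in fb on the unpolarized cross section. The second column follows from Eq. (37) of Ref. [5], which admits singlets below $\sqrt s$. The last three assume there are none.

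At 500 GeV, 10 fb$^{-1}$ with fully polarized beams thus yield at most 0.35 events. Conversely, a rate above the last three columns turns Eq. (16) into a lower bound on $\epsilon$, and so proves that singlets lighter than $\sqrt s$ exist.

As a check, the scan of Ref. [4] gives about 0.1 fb for $\eta\simeq0.004$ and $M=\sqrt s=1$ TeV. For the same values, with $Y=\infty$ and $\bar\delta=0$, Eq. (16) gives 0.12 fb.

The Yukawa couplings change the high energy behaviour. Since $zh(z)$ increases, and $M^2\eta^2(1-\eta M^2/Y)^2\le4\eta Y/27$, Eq. (16) implies

$$\sqrt\sigma\ \le\ G_F\sqrt{\frac{h(1)\,\eta\,Y}{54\pi}}+\frac{G_F\,s\,\bar\delta}{\sqrt{16\pi}}\ . \tag{19}$$

The second term is the contact amplitude which double beta decay tolerates without any cancellation among heavy states. The first term bounds everything that such cancellations can add. It does not depend on $s$, and its square is below 0.9 fb for $y^2\le4\pi$.

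Finally, suppose no singlet is lighter than $\sqrt s$, and let $M$ be the lightest singlet mass. By Eqs. (16) and (18), an expected yield of $n>n_0$ events with left-handed beams and a luminosity $\mathcal L$ requires

$$M\ \le\ 0.91\,\sqrt s\ \left(\frac{\eta}{2.1\times10^{-3}}\right)^{1/3}\left(\frac{s}{\mathrm{TeV}^2}\ \frac{\mathcal L/\mathrm{fb}^{-1}}{(\sqrt n-\sqrt{n_0})^2}\right)^{1/6}, \tag{20}$$

where $n_0=G_F^2s^2\bar\delta^2\mathcal L/4\pi$. For instance, ten events in 1 ab$^{-1}$ at 1 TeV require a singlet below 2.1 TeV.

## 7 Comparison with $e^+e^-$ Collisions [11]

Neutrinos heavier than $\sqrt s$ cannot be produced in $e^+e^-\to\nu N$, which suggests a mass window reserved for the $e^-e^-$ mode [4]. However, they also modify the neutrino exchange in $e^+e^-\to W^+W^-$ [11].

To compare the two reactions we take $M_W^2/s\to0$ at fixed $G_F$. Only the Goldstone bosons are then produced, with couplings $(2\sqrt2G_F)^{1/2}U_{ei}m_i$. The $e^-_Le^+_R$ amplitude has modulus $2\sqrt2\,G_F\sqrt{tu}\,\Delta(-t)$, and the unpolarized cross section is

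$$\sigma_{+-}=\frac{G_F^2s}{8\pi}\int_0^1\!dx\ x\bar x\,\Delta(sx)^2\ ,\qquad\Delta(Q^2)=\sum_i\frac{|c_i|\,m_i^2}{Q^2+m_i^2}\ . \tag{21}$$

*In this limit, every spectrum with $m_i\ge M$ obeying Eqs. (10) satisfies*

$$\sigma(e^-e^-\to W^-W^-)\ \le\ \frac7{80}\left(\frac{s}{M^2}\right)^3\sigma_{+-}\ , \tag{22}$$

*and the constant cannot be lowered.*

Indeed, with $q=Q^2/M^2$ and $\zeta=M/m$,

$$\frac{m}{Q^2+m^2}-\frac{4}{4+3q}\,\frac1m=\frac{q}{M(4+3q)}\,(3\zeta-4\zeta^3)\,\frac{m^2}{Q^2+m^2}\ .$$

The Chebyshev polynomial $3\zeta-4\zeta^3$ has modulus at most 1. Summing over the states with the coefficients $c_i$ therefore gives $|F|\le Q^2\Delta/4M^3$. Inserting this in Eq. (2) and using the Schwarz inequality, we find

$$\sigma\le\frac{G_F^2s}{8\pi}\,\frac{s^3}{16M^6}\int_0^1\!dx\ x^2(x^2+\bar x^2)\,\Delta(sx)^2\ .$$

The ratio of the weight $x^2(x^2+\bar x^2)$ to the weight $x\bar x$ increases with $x$, whereas $\Delta$ decreases. The two weights integrate to $7/30$ and $1/6$. By Chebyshev's integral inequality, the integral above is at most $7/5$ times the one in Eq. (21), and Eq. (22) follows. Equality is approached for $m_1=M$, $m_2=2M$, $m_3\to\infty$ and $s/M^2\to0$, where $F\simeq\eta Q^2/4M^3$ and $\Delta\simeq\eta$.

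Throughout the window $M\ge\sqrt s$, the heavy neutrino term is thus more than eleven times larger in $e^+e^-$ than in $e^-e^-$ collisions, whatever the mixings. This compares squared amplitudes only. A sensitivity study would also have to include the standard $e^+e^-$ amplitude and its interference.

## 8 Conclusion

We have determined how much of the reaction $e^-e^-\to W^-W^-$ can survive a cancellation in double beta decay. The answer is the function $\Phi$ of Eq. (6), which depends only on the total mixing, the Yukawa couplings and the lightest heavy mass. Three $CP$ conserving neutrinos attain it, and neither phases nor further states can exceed it. These are lowest order results for singlet neutrinos. They do not cover doubly charged scalars or right-handed currents, and the extremal spectra are finely tuned.

The particular merit of the $e^-e^-$ mode is that it would establish lepton number violation. A signal above the contact term of Eq. (19) would in addition place a singlet neutrino either below the collider energy or within the range of Eq. (20), where the $e^+e^-$ mode can provide an independent test.
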